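\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A Cobham Theorem for Codings of Toral Translations\\ with Linear Factor Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
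\maketitle

\begin{abstract}
A partition of the circle into finitely many arcs codes every rotation with
linear factor complexity. On tori of higher dimension, the known codings of
linear complexity use Rauzy fractals, each of which is built for one
translation. We prove that this dependence is unavoidable. If an aperiodic
partition of a torus into regular closed sets codes two independent minimal
translations with linear complexity, then the torus is a circle and the atoms
are finite unions of arcs. No Diophantine condition and no self-similarity is
assumed. We deduce that such a pair of translations of $\TT^k$, $k\geq2$, has
no aperiodic two-dimensional coding with rectangle complexity $O(mn)$. We also
show that, for $k\geq 2$, any small piece of the boundary of an atom determines
the translation up to a rational projective transformation.
\end{abstract}

\section{Introduction}

Coding the orbits of a translation of the torus $\TT^k=\RR^k/\ZZ^k$ by a finite
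partition is a classical way of producing infinite words. One looks for
partitions whose factor complexity $p(n)$, the number of factors of length $n$,
is as small as possible. On the circle, a partition into finitely many arcs
gives $p(n)=O(n)$ whatever the angle. The same partition can therefore be used
for two rotations at once. This is how Berth\'e and Vuillon \cite{BV00}
obtained their two-dimensional generalization of Sturmian words, whose number
of $m\times n$ rectangular factors is $O(mn)$.

For $k\geq2$, the obvious polygonal partitions do not give linear complexity.
Cubic billiard words, for instance, generically have complexity $n^2+n+1$
\cite{AMST94}. Rauzy \cite{Rau82} showed that the Tribonacci word, of
complexity $2n+1$, codes a translation of $\TT^2$ with respect to a fractal
partition. Pytheas Fogg and No\^us \cite{PFN}, and Berth\'e, Steiner and
Thuswaldner \cite{BST23}, extended this to almost every translation of
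$\TT^2$. Their partitions are built from a multidimensional continued fraction
expansion of the translation vector, so they change with this vector.

It is natural to ask whether this is forced. Can one partition of $\TT^k$ code
two unrelated translations with linear complexity? Do the words of Berth\'e and
Vuillon have analogues on $\TT^k$? The first question also arises on the
circle, where substitutions produce atoms with infinitely many components (see
e.g.\ \cite{BGM24}). We know of no earlier answer to these questions, nor of a
formal statement of them in print. We answer both, in every dimension.

Throughout, the atoms of a partition are closures of disjoint non-empty open
sets. A partition is \emph{aperiodic} if no non-zero translation preserves each
of its atoms; the general case reduces to this one by passing to a quotient
torus. An element $\alpha\in\TT^k$ is \emph{minimal} if $\ZZ\alpha$ is dense.
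Two elements $\alpha,\beta$ are \emph{independent} if $a\alpha=b\beta$ in
$\TT^k$, with $a,b\in\ZZ$, implies $a=b=0$. We write $p_\alpha$ for the factor
complexity of the coding of the translation by $\alpha$, and we set
\[
L(\PP,\alpha)=\liminf_{n\to\infty}\frac{p_\alpha(n)}{n}.
\]
Precise definitions are given in Section~\ref{sec:codings}. Our main result is
the following.

\begin{theorem}[\bf Two Translations]\label{thm:main}
Let $\PP$ be an aperiodic partition of $\TT^k$, and let $\alpha,\beta\in\TT^k$
be minimal and independent. If $L(\PP,\alpha)$ and $L(\PP,\beta)$ are both
finite, then $k=1$ and every atom of $\PP$ is a finite union of arcs. Moreover,
the total number of endpoints is at most $L(\PP,\alpha)\,L(\PP,\beta)$.
\end{theorem}

Thus, apart from finite unions of arcs, an aperiodic partition has linear
complexity for at most countably many minimal translations, and these are
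pairwise dependent. The answer to the second question follows.

\begin{theorem}[\bf Rectangle Complexity]\label{thm:rect}
Let $\PP$ be an aperiodic partition of $\TT^k$, and let $\alpha,\beta\in\TT^k$
be minimal and independent. Let $P(m,n)$ be the number of $m\times n$ factors
of a coding by $\PP$ of an orbit $(\theta+i\alpha+j\beta)_{(i,j)\in\ZZ^2}$.
There is a constant $C$ such that $P(m,n)\leq Cmn$ for all $m,n\geq1$ if and
only if $k=1$ and every atom of $\PP$ is a finite union of arcs.
\end{theorem}

The rigidity behind these statements is local. For $\alpha\in\TT^k$, identified
with one of its lifts, put $\Gamma_\alpha=\ZZ^k+\ZZ\alpha\subset\RR^k$.

\begin{theorem}[\bf Local Rigidity]\label{thm:local}
Let $k\geq2$. Let $\PP,\PP'$ be aperiodic partitions of $\TT^k$ and let
$\alpha,\alpha'$ be minimal, with $L(\PP,\alpha)$ and $L(\PP',\alpha')$ finite.
Let $F,F'\subset\RR^k$ be the preimages of an atom of $\PP$ and of an atom of
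$\PP'$. Suppose that $gF+c$ and $F'$ coincide near some point of $\partial F'$,
where $g\in GL(k,\RR)$ and $c\in\RR^k$. Then the groups $g\Gamma_\alpha$ and
$\Gamma_{\alpha'}$ are commensurable. In particular, some matrix of
$GL(k+1,\QQ)$ maps the line $\RR(1,\alpha)$ onto the line $\RR(1,\alpha')$.
\end{theorem}

Theorem~\ref{thm:main} has the form of Cobham's theorem \cite{Cob69}, by which
a set of integers recognized by finite automata in two multiplicatively
independent bases is ultimately periodic. The closest earlier results that we
know are the versions of that theorem for sets of real numbers
\cite{BB09,AB11,CLR15}. For example, Adamczewski and Bell \cite{AB11} prove
that a compact subset of $[0,1]$ which is self-similar in two independent bases
is a finite union of intervals. These works compare two fixed scalings. No
scaling is available here, since a word of linear complexity need not be
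substitutive, and we compare two groups of translations instead.

The proof starts from the special factors. As in the work of Boshernitzan
\cite{Bos84} and Ferenczi \cite{Fer96}, they provide a bounded number of towers
at infinitely many scales. Each atom is then a union of translates of boundedly
many small sets. We deduce that, for each lexicographic order, its local maxima
lie on a bounded number of orbits. With two independent translations, the local
maxima are themselves bounded in number. The main step is to prove that, when
$k\geq2$, the towers of a single translation force arbitrarily many local
maxima.

Section~\ref{sec:codings} introduces codings and their languages. In
Section~\ref{sec:rank}, we pass from factor complexity to the rank of an atom
and we locate its local maxima. In Section~\ref{sec:profiles}, we show that
they are abundant when $k\geq2$. The three theorems are proved in
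Section~\ref{sec:proofs}. The proofs of two standard lemmas are given in the
appendix.

\section{Codings of Toral Translations}\label{sec:codings}

\subsection{Translations and their groups}

We call \emph{admissible} a dense subgroup of $\RR^k$ that is isomorphic to
$\ZZ^{k+1}$. The group $\Gamma_\alpha$ is admissible when $\alpha$ is minimal.
Two admissible groups are \emph{commensurable} if their intersection has rank
$k+1$, that is, if they span the same $\QQ$-vector space. If $\alpha$ and
$\beta$ are minimal and independent, then
$\Gamma_\alpha\cap\Gamma_\beta=\ZZ^k$, so that these two groups are not
commensurable.

\begin{lemma}[\bf Discreteness]\label{lem:discrete}
Let $\Gamma\subset\RR^k$ be admissible. Every subgroup of $\Gamma$ of rank at
most $k$ is discrete. In particular, $\Gamma\cap H$ is discrete for every
linear hyperplane $H$.
\end{lemma}

The proof is deferred to the appendix.

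\subsection{Partitions and languages}

\begin{definition}[\bf Window, partition]
A \emph{window} of $\TT^k$ or of $\RR^k$ is a non-empty proper subset which is
the closure of its interior. A \emph{partition} of $\TT^k$ is a finite family
$\PP=(W_a)_{a\in\A}$ of windows, called \emph{atoms}, which cover $\TT^k$ and
have pairwise disjoint interiors.
\end{definition}

The boundaries of the atoms are closed and nowhere dense. They are allowed to
have positive measure. Fix a partition $\PP$ and a minimal $\alpha$. The
\emph{cell} of a word $w=w_0\cdots w_{n-1}\in\A^n$ is the open set
\[
C(w)=\bigcap_{i=0}^{n-1}\bigl(\inte W_{w_i}-i\alpha\bigr).
\]
Let $\LL_n$ be the set of words of length $n$ whose cell is non-empty. The
\emph{factor complexity} is $p_\alpha(n)=\Card\LL_n$.

A \emph{coding} of the orbit of $\theta$ is a sequence $(u_i)$ such that
$\theta+i\alpha\in W_{u_i}$ for all $i$. Codings of $\ZZ^2$-orbits are defined
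in the same way. An interior point of an atom belongs to no other atom, and
orbits are dense. Hence every word of $\LL_n$ occurs in every coding. In
particular, $L(\PP,\alpha)$ is finite as soon as one coding of one orbit has
linear complexity.

We say that $\theta$ is \emph{generic} if $\theta+\ZZ\alpha$ avoids the
boundaries of the atoms. The set $G$ of generic points is invariant under
translation by $\alpha$, and it is dense by Baire's theorem. A generic point
lies in the cell of exactly one word of length $n$, called its
\emph{$n$-name}. The factors of length $n$ of its coding are exactly the words
of $\LL_n$.

\begin{lemma}[\bf Small cells]\label{lem:small}
If $\PP$ is aperiodic and $\alpha$ is minimal, then
$\max_{w\in\LL_n}\diam C(w)$ tends to $0$ as $n$ tends to infinity.
\end{lemma}

This lemma is also proved in the appendix.

\begin{remark}
The translations preserving every atom of a partition form a proper closed
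subgroup $H$ of $\TT^k$. The partition descends to an aperiodic partition of
the torus $\TT^k/H$, with the same codings. Theorems~\ref{thm:main}
and~\ref{thm:rect} apply to this quotient when $\alpha$ and $\beta$ remain
independent in it. This always holds if $1$ and the $2k$ coordinates of
$\alpha$ and $\beta$ are linearly independent over $\QQ$.
\end{remark}

\begin{example}
Independence is needed in Theorem~\ref{thm:main}. For every integer $a\geq1$,
the element $a\alpha$ is minimal and $p_{a\alpha}(n)\leq p_\alpha(an)$. Thus a
Rauzy fractal partition with linear complexity for $\alpha$ also has linear
complexity for $2\alpha$, $3\alpha$, and so on.
\end{example}

\section{Factor Complexity and Rank}\label{sec:rank}

\subsection{Special factors}

The following notion is all that we shall retain from linear complexity.

\begin{definition}[\bf Rank]\label{def:rank}
Let $\Gamma\subset\RR^k$ be admissible. A window $F\subset\RR^k$ has
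\emph{$\Gamma$-rank at most $K$} if, for every $\delta>0$, there exist
non-empty compact sets $B_1,\ldots,B_K$ of diameter at most $\delta$ such that
$F$ is a union of sets of the form $B_r+\gamma$, with $1\leq r\leq K$ and
$\gamma\in\Gamma$.
\end{definition}

The translates may overlap, and nothing is assumed about the shape of the sets
$B_r$.

A word $w\in\LL_n$ is \emph{right special} if the number $d^+(w)$ of letters
$a$ with $wa\in\LL_{n+1}$ is at least $2$. Since every non-empty cell contains
a generic point, we have $d^+(w)\geq1$ for all $w\in\LL_n$, and
\begin{equation}\label{eq:special}
p_\alpha(n+1)-p_\alpha(n)=\sum_{w\in\LL_n}\bigl(d^+(w)-1\bigr).
\end{equation}
The next proof is the usual construction of towers over special factors
\cite{Bos84,Fer96,DDMP21}, read on the torus.

\begin{proposition}[\bf Low complexity gives finite rank]\label{prop:rank}
Let $\PP$ be aperiodic and $\alpha$ minimal, with $L=L(\PP,\alpha)<\infty$. The
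preimage in $\RR^k$ of any atom of $\PP$ has $\Gamma_\alpha$-rank at most
$2\lfloor L\rfloor$.
\end{proposition}

\begin{proof}
There are arbitrarily large $n$ with
$p_\alpha(n+1)-p_\alpha(n)\leq\lfloor L\rfloor$, since otherwise we would have
$L\geq\lfloor L\rfloor+1$. Given $0<\delta<1/4$, choose such an $n\geq 1$ for
which all cells of words of length $n$ have diameter at most $\delta$. Let
$\mathcal E$ be the set of words of $\LL_{n+1}$ whose prefix of length $n$ is
right special. As $d\leq2(d-1)$ for $d\geq2$, Equation~\eqref{eq:special} gives
$\Card\mathcal E\leq2\lfloor L\rfloor$. The set $\mathcal E$ is non-empty.
Indeed, $p_\alpha$ would otherwise be bounded, which is excluded by
Lemma~\ref{lem:small}.

Let $W_a$ be an atom and let $\theta\in W_a\cap G$. Let $i\geq0$ be the least
integer such that the $n$-name of $\theta_0=\theta-i\alpha$ is right special.
By minimality, $i$ exists and is bounded independently of $\theta$. Let
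$e\in\mathcal E$ be the $(n+1)$-name of $\theta_0$, and take any
$\theta_1\in C(e)\cap G$.

The points $\theta_0+\ell\alpha$ and $\theta_1+\ell\alpha$ have the same
$n$-name for $0\leq\ell\leq i$. For $\ell\leq1$, this holds because both names
are read in $e$. For $1\leq\ell<i$, the common name at time $\ell$ is not right
special, so it determines the name at time $\ell+1$. In particular
$\theta_1+i\alpha\in W_a$. By density of $G$, we get
\[
\theta\in\overline{C(e)}+i\alpha\subset W_a.
\]
Only finitely many sets $\overline{C(e)}+i\alpha$ arise in this way. Their
union is closed and contains $W_a\cap G$, so it equals $W_a$. It remains to
lift each $\overline{C(e)}$, $e\in\mathcal E$, to a compact subset of $\RR^k$
of the same diameter.
\end{proof}

\subsection{Peaks}

A \emph{lexicographic order} on $\RR^k$ is given by a basis
$(\ell_1,\ldots,\ell_k)$ of linear forms: we set $p\prec q$ if the first
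non-zero number among $\ell_1(q-p),\ldots,\ell_k(q-p)$ is positive. This is a
total order, invariant under translations. Every non-empty compact set $B$ has
a greatest element $\max B$, obtained by maximizing $\ell_1,\ldots,\ell_k$ in
turn.

\begin{definition}[\bf Peak]
Given a lexicographic order, a \emph{peak} of $F\subset\RR^k$ is a point
$p\in F$ which has a neighborhood $V$ such that $q\preceq p$ for all
$q\in F\cap V$.
\end{definition}

For the usual order on $\RR$, the peaks of a closed set are the left endpoints
of the components of its complement.

\begin{lemma}[\bf Peaks lie on few orbits]\label{lem:peaks}
Let $F$ have $\Gamma$-rank at most $K$. For every lexicographic order, the
peaks of $F$ lie in at most $K$ cosets of $\Gamma$.
\end{lemma}

\begin{proof}
Consider $K+1$ peaks. Choose $\delta>0$ such that each of them is the greatest
point of $F$ within distance $\delta$ of itself, and take $B_1,\ldots,B_K$ as
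in Definition~\ref{def:rank}. Each of these peaks $p$ belongs to a set
$B_r+\gamma\subset F$ of diameter at most $\delta$. Hence
$p=\max(B_r+\gamma)=\max B_r+\gamma$. Two of the peaks have the same index $r$,
and their difference is in $\Gamma$.
\end{proof}

\section{Profiles of a Window of Finite Rank}\label{sec:profiles}

In this section, $k\geq2$, the group $\Gamma\subset\RR^k$ is admissible, and
$F\subset\RR^k$ is a window of $\Gamma$-rank at most $K$. Our goal is to find
many peaks of $F$ for one and the same order. This is not possible for a
general window: a ball has one peak for each order, and a region bounded by a
saddle has none.

We study $F$ through functions that describe the top of its local projections
(Section~\ref{sub:profiles}). Finite rank forces their graphs to repeat, and
this prevents them from being convex (Section~\ref{sub:repeat}). A failure of
convexity allows us to remove one variable (Section~\ref{sub:lower}). When only
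one variable is left, repetitions produce peaks (Section~\ref{sub:many}).

\subsection{Profiles}\label{sub:profiles}

\begin{definition}[\bf Profile, height, crest]
Let $1\leq j\leq k-1$. A \emph{profile of dimension $j$} of $F$ is a quadruple
$(Q,\pi,h,U)$, where $Q\subset\RR^k$ is compact, $\pi:\RR^k\to\RR^j$ is linear
and onto, $h$ is a linear form on $\RR^k$ which does not vanish identically on
$\ker\pi$, and $U\subset\RR^j$ is non-empty, open and convex. We require that,
for every $x\in U$,
\begin{enumerate}[\rm (i)]
\item the fiber $F\cap Q\cap\pi^{-1}(x)$ is non-empty;
\item all the points at which $h$ is maximal on this fiber lie in $\inte Q$.
\end{enumerate}
The maximum of $h$ on this fiber is the \emph{height} $f(x)$. The \emph{crest}
is the set
\[
M=\{p\in F\cap Q \mid \pi p\in U,\ h(p)=f(\pi p)\}\subset\inte Q.
\]
\end{definition}

Since $F\cap Q$ is compact, $f$ is bounded and upper semicontinuous. Hence $M$
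is a Borel set. Replacing $U$ by a non-empty open convex subset gives again a
profile.

\begin{lemma}[\bf First profile]\label{lem:first}
Let $O$ be an open ball meeting $\partial F$. Then $F$ has a profile of
dimension $k-1$ with $Q\subset O$.
\end{lemma}

\begin{proof}
As $F$ is a window, we can pick $p\in O\cap\inte F$ and $q\in O\setminus F$.
Choose linear coordinates $(\pi,h):\RR^k\to\RR^{k-1}\times\RR$ in which
$p=(x_0,y_0)$ and $q=(x_0,y_0+1)$. Let $U$ be the open ball of center $x_0$ and
radius $\varepsilon$, and let $Q=\overline U\times[y_0-\varepsilon,y_0+1]$. For
small $\varepsilon$, we have $Q\subset O$, the set $\overline U\times\{y_0\}$
is contained in $F$, and the set $\overline U\times\{y_0+1\}$ is disjoint from
$F$. The maximum of $h$ on the fiber over any $x\in U$ then lies in
$[y_0,y_0+1)$, as required.
\end{proof}

\subsection{Repetitions along the crest}\label{sub:repeat}

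Fix a profile of dimension $j$. For $\gamma\in\Gamma$, let
\[
R_\gamma=\pi\bigl(M\cap(M-\gamma)\bigr)\subset U.
\]
If $x\in R_\gamma$, then
\begin{equation}\label{eq:repeat}
\|\gamma\|\leq\diam Q,\qquad x+\pi\gamma\in U,\qquad
f(x+\pi\gamma)=f(x)+h(\gamma).
\end{equation}
Projections of Borel sets are Lebesgue measurable and $\Gamma$ is countable, so
all the subsets of $\RR^j$ considered below are measurable. We write $|\cdot|$
for Lebesgue measure on $\RR^j$.

\begin{lemma}[\bf Repetition]\label{lem:repeat}
For almost every $x\in U$, the set
$D(x)=\{\pi\gamma\mid\gamma\in\Gamma,\ x\in R_\gamma\}$ is infinite.
\end{lemma}

\begin{proof}
Fix an integer $N\geq1$ and a rational $\eta>0$. Let $E$ be the set of points
$x\in U$ such that $\Card D(x)\leq N$ and such that $x=\pi p$ for some $p\in M$
at distance more than $\eta$ from $\RR^k\setminus Q$. As $\pi M=U$ and
$M\subset\inte Q$, it suffices to prove that $|E|=0$.

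Let $0<\delta<\eta$, and take $B_1,\ldots,B_K$ as in
Definition~\ref{def:rank}. For $1\leq r\leq K$ and $v\in\pi\Gamma$, let
$E_{r,v}$ be the set of points $x\in E$ for which there exist $p$ and $\gamma$
with
\[
\gamma\in\Gamma,\qquad \pi\gamma=v,\qquad B_r+\gamma\subset F\cap Q,\qquad
p\in M\cap(B_r+\gamma),\qquad \pi p=x.
\]
The sets $E_{r,v}$ cover $E$ because $\delta<\eta$. Moreover
$E_{r,v}-v\subset\pi B_r$.

We claim that, for a fixed $r$, a point $t$ belongs to at most $N$ of the sets
$E_{r,v}-v$. Suppose that $t+v\in E_{r,v}$ and $t+v'\in E_{r,v'}$, with
respective witnesses $(p,\gamma)$ and $(p',\gamma')$. The point
$p-\gamma+\gamma'$ lies in $B_r+\gamma'\subset F\cap Q$, and its projection is
$t+v'=\pi p'$. Since $p'$ is on the crest, we get
$h(p-\gamma)\leq h(p'-\gamma')$. The opposite inequality holds by symmetry.
Thus $p+(\gamma'-\gamma)$ is on the crest too, so that
$t+v\in R_{\gamma'-\gamma}$ and $v'-v\in D(t+v)$. Once $v$ is fixed, this
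leaves at most $N$ possibilities for $v'$, including $v'=v$. The claim is
proved.

It follows that
\[
|E|\leq\sum_{r=1}^K\sum_{v\in\pi\Gamma}|E_{r,v}-v|
\leq N\sum_{r=1}^K|\pi B_r|\leq NK\,(2\|\pi\|\delta)^j.
\]
Since $K$ does not depend on $\delta$ and $j\geq1$, we obtain $|E|=0$.
\end{proof}

\begin{lemma}[\bf No convex profile]\label{lem:nonconvex}
The height function of a profile is not convex on any non-empty open convex
subset of $U$.
\end{lemma}

\begin{proof}
After shrinking $U$, suppose that $f$ is convex on $U$. It is then
differentiable almost everywhere. By Lemma~\ref{lem:repeat}, the Lebesgue
density theorem and the countability of $\Gamma$, there is a point $x\in U$
with the following properties: $D(x)$ is infinite, $f$ is differentiable at
every point of $U\cap(x+\pi\Gamma)$, and $x$ is a density point of every
$R_\gamma$ that contains it.

Let $\gamma$ be such that $x\in R_\gamma$. By \eqref{eq:repeat}, the function
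$y\mapsto f(y+\pi\gamma)-f(y)$ is constant on $R_\gamma$. Its gradient at the
density point $x$ is therefore zero, so that
$\nabla f(x+\pi\gamma)=\nabla f(x)$. Convexity gives
\[
\nabla f(x)\cdot\pi\gamma\;\leq\; f(x+\pi\gamma)-f(x)\;\leq\;
\nabla f(x+\pi\gamma)\cdot\pi\gamma.
\]
Hence $h(\gamma)=\nabla f(x)\cdot\pi\gamma$. The linear form
$q\mapsto h(q)-\nabla f(x)\cdot\pi q$ is non-zero, since it agrees with $h$ on
$\ker\pi$. Its kernel is thus a hyperplane containing infinitely many elements
of $\Gamma$ of norm at most $\diam Q$. This contradicts
Lemma~\ref{lem:discrete}.
\end{proof}

\subsection{Lowering the dimension}\label{sub:lower}

\begin{lemma}[\bf Descent]\label{lem:descent}
If $F$ has a profile $(Q,\pi,h,U)$ of dimension $j\geq2$, then it has a profile
$(Q',\pi',h',U')$ of dimension $j-1$ with $Q'\subset Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nonconvex}, the convexity inequality for $f$ fails at three
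collinear points of $U$. Choose linear coordinates
$(t,z)\in\RR\times\RR^{j-1}$ on $\RR^j$ in which these points are $(t_0,z_0)$,
$(t_*,z_0)$ and $(t_1,z_0)$, with $t_0<t_*<t_1$. Write $\pi=(\pi_1,\pi')$
accordingly. There are real numbers $s$ and $c$ such that the function
$\varphi(t,z)=f(t,z)-st$ satisfies
\[
\varphi(t_0,z_0)=\varphi(t_1,z_0)<c<\varphi(t_*,z_0).
\]
Since $U$ is open and convex and $\varphi$ is upper semicontinuous, $z_0$ has
an open neighborhood $V$ such that
\[
[t_0,t_1]\times V\subset U\qquad\text{and}\qquad
\varphi<c\ \text{ on }\ \{t_0,t_1\}\times V.
\]
Set $h'=h-s\pi_1$ and $Q'=Q\cap\{t_0\leq\pi_1\leq t_1\}$. The form $h'$ agrees
with $h$ on $\ker\pi\subset\ker\pi'$, so it does not vanish identically on
$\ker\pi'$.

A point of the crest over $(t_*,z_0)$ belongs to $F$ and to the open set
\[
\inte Q'\cap\{h'>c\}\cap\pi'^{-1}(V).
\]
As $F$ is the closure of its interior, this open set contains an open ball
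$B\subset F$. We take $U'=\pi'(B)$, which is a non-empty open convex subset of
$V$.

Let $z\in U'$. The fiber $F\cap Q'\cap\pi'^{-1}(z)$ meets $B$, so it is
non-empty. Let $q$ maximize $h'$ on it. Then $h'(q)>c$ and $\pi q\in U$. This
fiber contains $F\cap Q\cap\pi^{-1}(\pi q)$, on which $h'-h$ is constant. So
$q$ belongs to the crest of the original profile. It follows that
$q\in\inte Q$ and that $\varphi(\pi q)=h'(q)>c$. The latter inequality forces
$t_0<\pi_1q<t_1$. Hence $q\in\inte Q'$.
\end{proof}

\subsection{Peaks are abundant}\label{sub:many}

\begin{proposition}[\bf Many peaks]\label{prop:many}
Let $O$ be an open ball meeting $\partial F$ and let $N\geq1$. There is a
lexicographic order for which $F$ has at least $N$ peaks in $O$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:first} and~\ref{lem:descent}, there is a profile
$(Q,\pi,h,U)$ of dimension $1$ with $Q\subset O$. Here $U$ is an open interval.
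By Lemma~\ref{lem:repeat} and the countability of $\Gamma$, there exist
$\gamma_1,\ldots,\gamma_{2N}\in\Gamma$ such that
\[
\pi\gamma_1<\cdots<\pi\gamma_{2N}\qquad\text{and}\qquad
|R_{\gamma_1}\cap\cdots\cap R_{\gamma_{2N}}|>0.
\]
Choose $t<t'$ in this intersection, so close to each other that the intervals
$J_i=[t+\pi\gamma_i,\,t'+\pi\gamma_i]$ are pairwise disjoint. They are
contained in $U$. Put
\[
s=\frac{f(t')-f(t)}{t'-t}\qquad\text{and}\qquad\varphi(x)=f(x)-sx.
\]
By \eqref{eq:repeat}, the function $\varphi$ takes the same value $c_i$ at the
two ends of $J_i$. By Lemma~\ref{lem:nonconvex}, it is not constant on $J_i$.

Let $i$ be odd. We claim that the convex hull of $J_i\cup J_{i+1}$ contains an
interval $[b,b']$ such that
\begin{equation}\label{eq:bump}
\max_{[b,b']}\varphi>\max\{\varphi(b),\varphi(b')\}.
\end{equation}
The maximum on the left exists by upper semicontinuity. If $\varphi>c_i$
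somewhere on $J_i$, or if $\varphi>c_{i+1}$ somewhere on $J_{i+1}$, we take the
corresponding interval. Otherwise, there exist $b\in J_i$ and $b'\in J_{i+1}$
with $\varphi(b)<c_i$ and $\varphi(b')<c_{i+1}$. The function $\varphi$ takes
both values $c_i$ and $c_{i+1}$ on $[b,b']$, which proves the claim.

We thus have $N$ pairwise disjoint intervals $[b,b']\subset U$ satisfying
\eqref{eq:bump}. Fix a lexicographic order whose first form is
$\ell_1=h-s\pi$. For each of these intervals, let $p$ be the greatest point of
the compact set $F\cap Q\cap\pi^{-1}([b,b'])$. It maximizes $\ell_1$ on this
set. Therefore $p$ lies on the crest and
$\varphi(\pi p)=\max_{[b,b']}\varphi$. Hence $p\in\inte Q$ and, by
\eqref{eq:bump}, $b<\pi p<b'$. So $Q\cap\pi^{-1}([b,b'])$ is a neighborhood of
$p$, and $p$ is a peak of $F$. The $N$ peaks so obtained lie in $O$ and have
distinct projections.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:rect} and
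\ref{thm:local}}\label{sec:proofs}

\subsection{Windows of finite rank for two groups}

We now compare the upper bound of Lemma~\ref{lem:peaks} with the lower bound of
Proposition~\ref{prop:many}. The dimension $k\geq1$ is again arbitrary.

\begin{proposition}[\bf Two groups]\label{prop:two}
Let $\Gamma,\Gamma'\subset\RR^k$ be admissible groups which are not
commensurable. Let $F$ be a window of finite $\Gamma$-rank, and let $F'$ be a
window of finite $\Gamma'$-rank. Suppose that $F\cap O=F'\cap O$ for an open
ball $O$. Then $\partial F\cap O$ is empty if $k\geq2$, and finite if $k=1$.
\end{proposition}

\begin{proof}
Let $K$ and $K'$ bound the two ranks. The group $\Delta=\Gamma\cap\Gamma'$ is
discrete by Lemma~\ref{lem:discrete}. So each coset of $\Delta$ has at most
$m=\Card(\Delta\cap(O-O))<\infty$ points in $O$.

Fix a lexicographic order. The windows $F$ and $F'$ have the same peaks in $O$.
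By Lemma~\ref{lem:peaks}, these peaks lie in at most $K$ cosets of $\Gamma$ and
in at most $K'$ cosets of $\Gamma'$, hence in at most $KK'$ cosets of $\Delta$.
There are thus at most $KK'm$ of them, and this bound does not depend on the
order.

If $k\geq2$, Proposition~\ref{prop:many} shows that $O$ does not meet
$\partial F$. If $k=1$, only finitely many components of $\RR\setminus F$ have
their left endpoint in $O$. So only finitely many of them meet $O$, and every
point of $\partial F\cap O$ is an endpoint of one of these.
\end{proof}

\subsection{Back to codings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\subset\RR^k$ be the preimage of an atom. By
Proposition~\ref{prop:rank}, it has finite rank for $\Gamma_\alpha$ and for
$\Gamma_\beta$, and these groups are not commensurable. Apply
Proposition~\ref{prop:two} with $F'=F$ and with a ball $O$ containing
$[0,1]^k$. Since $\TT^k$ is connected, $O$ meets $\partial F$. Hence $k=1$ and
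every atom has a finite boundary. Every atom is therefore a finite union of
arcs.

Let $Z\subset\TT$ be the union of these boundaries. The two sides of a point of
$Z$ carry different letters. Let $n$ be so large that the diameter of every
cell of a word of length $n$ is smaller than the length of every component of
$\TT\setminus Z$. Take two points of the same cell, and let $I$ be the shorter
arc between them. For $0\leq i<n$, the arc $I+i\alpha$ contains at most one
point of $Z$. It then contains none, since its two ends carry the same letter.
The cells are thus exactly the components of the complement of
$Z_n=Z-\{0,\ldots,n-1\}\alpha$, and $p_\alpha(n)=\Card Z_n$.

If $Z$ meets $\rho$ cosets of $\ZZ\alpha$, then $\Card Z_n=\rho n+O(1)$, so
that $\rho=L(\PP,\alpha)$. Likewise $Z$ meets $L(\PP,\beta)$ cosets of
$\ZZ\beta$. By independence, a coset of $\ZZ\alpha$ and a coset of $\ZZ\beta$
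share at most one point. Hence $\Card Z\leq L(\PP,\alpha)\,L(\PP,\beta)$.
\end{proof}

\begin{example}
The bound on the number of endpoints is attained. Let $\alpha,\beta\in\TT$ be
independent, and let $L,L'$ be positive integers with $LL'\geq2$. Cut the
circle at the $LL'$ points $i\alpha+j\beta$, with $0\leq i<L$ and $0\leq j<L'$,
and give each arc its own letter. The computation above yields
$L(\PP,\alpha)=L'$ and $L(\PP,\beta)=L$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Each row of the two-dimensional word codes an orbit of $\alpha$, and each
column codes an orbit of $\beta$. Thus $p_\alpha(m)\leq P(m,1)$ and
$p_\beta(n)\leq P(1,n)$. If $P(m,n)\leq Cmn$ for all $m,n$, then
Theorem~\ref{thm:main} applies.

Conversely, suppose that $k=1$ and that the set $Z$ of endpoints is finite.
There are at most $mn\Card Z$ points of the form $z-i\alpha-j\beta$, with
$z\in Z$, $0\leq i<m$ and $0\leq j<n$. They cut the circle into as many open
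arcs. On each of these arcs, the $m\times n$ factor read from a point of the
orbit is constant. By independence, each cut point is visited at most once by
the orbit. Hence $P(m,n)\leq2mn\Card Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The group $g\Gamma_\alpha$ is admissible. By Proposition~\ref{prop:rank}, the
window $gF+c$ has finite $g\Gamma_\alpha$-rank, and $F'$ has finite
$\Gamma_{\alpha'}$-rank. These windows coincide on a ball meeting their
boundary. By Proposition~\ref{prop:two}, the two groups are commensurable.

Define $\psi_\alpha:\RR\times\RR^k\to\RR^k$ by $\psi_\alpha(t,y)=y-t\alpha$.
Its kernel is $\RR(1,\alpha)$, and it maps $\QQ^{k+1}$ bijectively onto
$\QQ\Gamma_\alpha$. Since $g\,\QQ\Gamma_\alpha=\QQ\Gamma_{\alpha'}$, there is a
matrix $A\in GL(k+1,\QQ)$ such that $\psi_{\alpha'}A=g\psi_\alpha$ on
$\QQ^{k+1}$, hence on $\RR^{k+1}$. This matrix maps $\ker\psi_\alpha$ onto
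$\ker\psi_{\alpha'}$.
\end{proof}

\begin{remark}[\bf Finite topological rank]
Let $X\subset\A^\ZZ$ be the subshift with language $\bigcup_n\LL_n$. In
Theorems~\ref{thm:main} and~\ref{thm:local}, the finiteness of $L(\PP,\alpha)$
may be replaced by the assumption that $X$ has finite topological rank, and
likewise for the second translation. This assumption provides partitions of $X$
into at most $K$ clopen towers whose levels have arbitrarily small diameter. We
refer to \cite{DDMP21} for its relation with $S$-adic expansions over bounded
alphabets.

Indeed, by Lemma~\ref{lem:small}, the closed cells of the words
$u_0\cdots u_{n-1}$ shrink to a single point $\Phi(u)$ for each $u\in X$. The
map $\Phi$ is continuous, it carries the shift to the translation by $\alpha$,
and it maps the cylinder $[a]$ onto $W_a$. When the levels are small, $[a]$ is
a union of levels. So $W_a$ is a union of translates, by multiples of $\alpha$,
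of the images of the bases of the towers. Its preimage in $\RR^k$ thus has
$\Gamma_\alpha$-rank at most $K$, and this replaces
Proposition~\ref{prop:rank} in the proofs.
\end{remark}

\section{Conclusion}

Arcs of the circle code all rotations with linear complexity, and we have shown
that this feature of Sturmian codings has no counterpart in higher dimension.
For $k\geq2$, an aperiodic partition of linear complexity determines the
commensurability class of $\Gamma_\alpha$, and so does each small piece of its
boundary. In particular, the Rauzy fractal partitions of $\TT^2$ of complexity
$2n+1$ constructed in \cite{Rau82,PFN,BST23} satisfy $p_\beta(n)/n\to\infty$
for every minimal $\beta$ independent of the translation for which they were
built.

Several questions remain. Our argument gives no rate for the divergence of
$p_\beta(n)/n$. It uses the topology of the atoms, so it does not cover
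partitions that are only measurable. It also uses translation-invariant orders,
which do not exist locally on odometers in a form compatible with compactness.
We do not know whether a similar theorem holds for Toeplitz words.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:discrete}]
A subgroup of $\Gamma\simeq\ZZ^{k+1}$ of rank at most $k$ is contained in a
direct summand $\Delta$ of rank $k$. Write $\Gamma=\Delta\oplus\ZZ\gamma$. If
$\Delta$ were contained in a linear hyperplane $H$, then $\Gamma$ would be
contained in $H+\ZZ\gamma$, which is not dense. So the $k$ generators of
$\Delta$ form a basis of $\RR^k$, and $\Delta$ is discrete.

Now let $H$ be any linear hyperplane. If $\Gamma\cap H$ had rank $k+1$, it
would have finite index in $\Gamma$. We would then get $\Gamma\subset H$, which
contradicts density. Hence $\Gamma\cap H$ has rank at most $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
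Suppose that the conclusion fails. By compactness, there are points
$x_\nu,y_\nu$ lying in the cell of a common word of length $n_\nu\to\infty$,
such that $y_\nu-x_\nu$ converges to some $t\neq0$. By aperiodicity, some atom
satisfies $W_a+t\neq W_a$. The inclusions $\inte W_a+t\subset W_a$ and
$\inte W_a-t\subset W_a$ cannot both hold, since taking closures would give
$W_a+t=W_a$. After exchanging $x_\nu$ and $y_\nu$ if necessary, we may assume
that the first one fails.

The non-empty open set $(\inte W_a+t)\setminus W_a$ meets $\inte W_b$ for some
$b\neq a$, because the union of the interiors of the atoms is dense. Hence
there is a non-empty open set $V\subset\inte W_a$ such that
$V+t'\subset\inte W_b$ for all $t'$ close to $t$. By minimality and
compactness, there is an integer $N$ such that every orbit enters $V$ at some
time $0\leq i<N$. For large $\nu$, we thus find $i<n_\nu$ with
$x_\nu+i\alpha\in\inte W_a$ and $y_\nu+i\alpha\in\inte W_b$. This is impossible
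for two points of the same cell.
\end{proof}

\begin{thebibliography}{DDMP21}

\bibitem[AB11]{AB11}
B.~Adamczewski and J.~Bell.
An analogue of Cobham's theorem for fractals.
\emph{Trans. Amer. Math. Soc.}, 363:4421--4442, 2011.

\bibitem[AMST94]{AMST94}
P.~Arnoux, C.~Mauduit, I.~Shiokawa and J.~Tamura.
Complexity of sequences defined by billiard in the cube.
\emph{Bull. Soc. Math. France}, 122:1--12, 1994.

\bibitem[BB09]{BB09}
B.~Boigelot and J.~Brusten.
A generalization of Cobham's theorem to automata over real numbers.
\emph{Theoret. Comput. Sci.}, 410:1694--1703, 2009.

\bibitem[BGM24]{BGM24}
M.~Baake, A.~Gorodetski and J.~Maz\'a\v{c}.
A naturally appearing family of Cantorvals.
\emph{Lett. Math. Phys.}, 114, 2024.

\bibitem[Bos84]{Bos84}
M.~Boshernitzan.
A unique ergodicity of minimal symbolic flows with linear block growth.
\emph{J. Analyse Math.}, 44:77--96, 1984/85.

\bibitem[BST23]{BST23}
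V.~Berth\'e, W.~Steiner and J.~M. Thuswaldner.
Multidimensional continued fractions and symbolic codings of toral translations.
\emph{J. Eur. Math. Soc.}, 25:4997--5057, 2023.

\bibitem[BV00]{BV00}
V.~Berth\'e and L.~Vuillon.
Tilings and rotations on the torus: a two-dimensional generalization of
Sturmian sequences.
\emph{Discrete Math.}, 223:27--53, 2000.

\bibitem[CLR15]{CLR15}
\'E.~Charlier, J.~Leroy and M.~Rigo.
An analogue of Cobham's theorem for graph directed iterated function systems.
\emph{Adv. Math.}, 280:86--120, 2015.

\bibitem[Cob69]{Cob69}
A.~Cobham.
On the base-dependence of sets of numbers recognizable by finite automata.
\emph{Math. Systems Theory}, 3:186--192, 1969.

\bibitem[DDMP21]{DDMP21}
S.~Donoso, F.~Durand, A.~Maass and S.~Petite.
Interplay between finite topological rank minimal Cantor systems,
$\mathcal S$-adic subshifts and their complexity.
\emph{Trans. Amer. Math. Soc.}, 374:3453--3489, 2021.

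\bibitem[Fer96]{Fer96}
S.~Ferenczi.
Rank and symbolic complexity.
\emph{Ergodic Theory Dynam. Systems}, 16:663--682, 1996.

\bibitem[PFN20]{PFN}
N.~Pytheas Fogg and C.~No\^us.
Symbolic coding of linear complexity for generic translations of the torus,
using continued fractions.
arXiv:2005.12229, 2020.

\bibitem[Rau82]{Rau82}
G.~Rauzy.
Nombres alg\'ebriques et substitutions.
\emph{Bull. Soc. Math. France}, 110:147--178, 1982.

\end{thebibliography}

\end{document}
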